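\documentclass[a4paper,12pt,abstracton]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newtheorem{korollar}[satz]{Corollary}
\newtheorem{bem}[satz]{Remark}
\newtheorem{definition}[satz]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Sat}{Sat}

\begin{document}
\title{Pairing words and the size of quantifier elimination over hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent By the work of Z. Sela and of O. Kharlampovich and A. Myasnikov every first-order formula over a non-abelian free group is equivalent to a boolean combination of $\forall\exists$-formulas, and according to the latter two authors the theory of such a group is decidable. We prove that neither statement admits an elementary bound.\\
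There are formulas of length $O(n)$ for which every equivalent formula with a fixed number of quantifier alternations is longer than a tower of twos of height $n$, and every decision procedure needs a tower of linear height in time. The first result holds over every acylindrically hyperbolic group without non-trivial finite normal subgroups, the second over every acylindrically hyperbolic group, and so over all non-elementary hyperbolic groups (possibly with torsion). Both rest on the existence of an injective word map $G\times G\to G$, which we construct over free products and transfer to $G$ by means of formal solutions.
\end{abstract}

\tableofcontents

\section{Introduction}
The first-order theory $\Th(G)$ of a group $G$ consists of the sentences true in $G$ that can be written with the group operations, equality, boolean connectives and quantifiers ranging over elements. Tarski asked whether this theory is the same for all non-abelian free groups, and whether it is decidable. Sela \cite{sela6} and Kharlampovich--Myasnikov \cite{km} answered the first question, and the latter also the second. At the center of both solutions stands a quantifier elimination theorem: over a free group, each formula is equivalent to a boolean combination of $\forall\exists$-formulas.

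The first tool on the way to this theorem is a generalization of Merzlyakov's Theorem, which replaces the existential variables of a true $\forall\exists$-sentence by formal solutions. A good part of the later work in the subject carries this tool, or the whole program, to larger classes of groups.
\begin{itemize}
\item Over torsion-free hyperbolic groups Sela proved quantifier elimination \cite{sela7} and stability \cite{sela8}. For decidability see \cite{kmhyp}.
\item Over hyperbolic groups with torsion Heil \cite{heil} constructed test sequences and formal solutions.
\item Over all acylindrically hyperbolic groups Andr\'e and Fruchter \cite{af} proved a Merzlyakov theorem and drew consequences for the $\forall\exists$-theory.
\end{itemize}

The procedures which lead from formal solutions to quantifier elimination are iterative. They terminate because of descending chain conditions, and these say nothing about the size of the result. One would like to know whether this is a defect of the method. There is a precedent for optimism: Makanin's algorithm for equations in free groups is not primitive recursive \cite{kp}, and yet the problem it solves lies in polynomial space \cite{dgh}.

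We show that for the full theory no comparable improvement exists. Put $\tow(0)=1$ and $\tow(n+1)=2^{\tow(n)}$, and for real $x\geq0$ let $\tow(x)=\tow(\lfloor x\rfloor)$. A $\Sigma_k$-formula is a formula in prenex form with $k$ alternating blocks of quantifiers, the first of them existential. We write $E(G)$ for the maximal finite normal subgroup of an acylindrically hyperbolic group $G$.

\begin{thmA}
For every $k\geq 1$ there exist a constant $C$ and coefficient-free formulas $\delta_1,\delta_2,\ldots$, where $\delta_n$ has length at most $Cn$, such that the following holds. If $G$ is an acylindrically hyperbolic group with $E(G)=1$, then $\delta_n$ is not equivalent over $G$ to any $\Sigma_k$-formula of length at most $\tow(n)$, even if coefficients from $G$ are allowed.
\end{thmA}

Theorem A is unconditional and concerns the formulas themselves, regardless of how they are found. Over a free or a non-elementary torsion-free hyperbolic group $\delta_n$ \emph{is} equivalent to a boolean combination of $\forall\exists$-formulas, and the theorem says that the shortest such combination has the size of a tower. It also binds any extension of quantifier elimination to hyperbolic groups with torsion and $E(G)=1$. For the second Tarski problem we obtain the following.

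\begin{thmB}
Let $G$ be an acylindrically hyperbolic group. There exists $c>0$ such that every algorithm which decides $\Th(G)$ needs, for infinitely many $\ell$, more than $\tow(c\ell)$ steps on some coefficient-free sentence of length at most $\ell$.
\end{thmB}

The group theory behind both results is contained in one statement.

\begin{thmC}
Let $G$ be an acylindrically hyperbolic group. There exists a word $P(x,y)$ with coefficients in $G$ such that the map $P:G\times G\to G$ is injective if and only if $E(G)=1$.
\end{thmC}

Such a word stores two arbitrary elements in one. Iterating this, a formula of length $O(n)$ can quantify over tuples of length $\tow(n)$, and can therefore express the truth of all $\Sigma_k$-formulas of about that length. A diagonal argument then gives Theorem A.

Several of the ideas have a history. Ferrante and Rackoff \cite{fr} proved that every theory of a pairing function has a lower bound as in Theorem B; see also Compton--Henson \cite{ch}. So Theorem B can be deduced from Theorem C and their work, and our registers are a variant of their construction. Over free groups an injective word map can be read off from the $C$-test words of Ivanov \cite{ivanov}, although we have not seen the consequence for the Tarski problem recorded. Test words over acylindrically hyperbolic groups were constructed by Bogopolski \cite{bogopolski}, and uniform small cancellation over torsion-free hyperbolic groups is studied by Kharlampovich and Sklinos \cite{ks}. The diagonal argument is a bounded form of Tarski's proof that truth is not definable. Non-elementary gaps between equivalent formulas are known in finite model theory \cite{dgks}.

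We should also say what is not achieved here. All our results are lower bounds, and we do not know whether they are sharp. We do not prove quantifier elimination or stability for hyperbolic groups with torsion, which is the larger aim of the program continued in \cite{heil}. Finally, our proof of Theorem A needs the assumption $E(G)=1$.

In chapter \ref{s:model} we fix conventions and state the results on acylindrically hyperbolic groups that we use. Chapter \ref{s:pair} contains the proof of Theorem C. In chapter \ref{s:reg} we construct short formulas which store long tuples. Theorem B is proved in chapter \ref{s:dec} and Theorem A in chapter \ref{s:qe}. In chapter \ref{s:cons} we derive lower bounds for a single step of the elimination procedure, for the constants in the stability theorem and for the convergence of the theories of random groups.

\section{Some model theory}\label{s:model}
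\subsection{Formulas and their length}
Formulas are built from equations between group words with the connectives $\neg,\wedge,\vee$ and the quantifiers $\exists,\forall$. The symbols $\to$ and $\leftrightarrow$ are abbreviations. The \textit{length} of a formula is its number of symbols, where a variable or a coefficient counts as one symbol. The sentences constructed for Theorem B use a bounded number of distinct variables, so their length agrees up to a constant factor with their size as the input of an algorithm.

Quantifier blocks may be empty. In particular a $\Sigma_k$-formula and its negation are both $\Sigma_{k+1}$-formulas, once the negation is moved inside.

\begin{bem}\label{prenex}
Moving negations inside, renaming bound variables and pulling quantifiers to the front changes the length of a formula by at most a constant factor. Hence a formula of length $\ell$ has a prenex form of length $O(\ell)$. In the same way a boolean combination of $\forall\exists$-formulas of length $\ell$ is equivalent to a $\Sigma_3$-formula of length $O(\ell)$.
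\end{bem}

\subsection{Acylindrically hyperbolic groups and formal solutions}
A group is \textit{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space \cite{osin}. Non-elementary hyperbolic groups are examples. So is $G\ast\Z$ for every non-trivial group $G$, by its action on the Bass--Serre tree, and $E(G\ast\Z)=1$. We need only the following two results.

\begin{satz}[Theorem 2.24 in \cite{dgo} and Lemma 5.10 in \cite{hull}]\label{radical}
An acylindrically hyperbolic group $G$ has a unique maximal finite normal subgroup $E(G)$. The quotient $G/E(G)$ is acylindrically hyperbolic and has no non-trivial finite normal subgroup.
\end{satz}

The second is a consequence of the existence of formal solutions.

\begin{satz}[\cite{af}]\label{transfer}
Let $G$ be an acylindrically hyperbolic group with $E(G)=1$. Then $G$ and $G\ast\Z$ satisfy the same $\forall\exists$-sentences.
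\end{satz}

Taking negations and applying the theorem repeatedly, we see that for every $r$ the groups $G$ and $G\ast F_r$ satisfy the same $\exists\forall$-sentences.

\section{Pairing words}\label{s:pair}
\subsection{Marked words}
We start with a lemma on words which are periodic except at regularly spaced positions.

\begin{definition}
Let $w=w_1\cdots w_L$ be a word over some alphabet. A \textnormal{marking} of $w$ is a pair $(p,U)$, where $p\geq1$ and $U$ is a residue class modulo $p$, such that
\begin{enumerate}[(a)]
\item the letters at the positions in $U$ are pairwise distinct, and
\item $w_i=w_j$ whenever $i,j\notin U$ and $i\equiv j\pmod p$.
\end{enumerate}
We call $p$ the \textnormal{period} of the marking.
\end{definition}

A marking of $w$ induces a marking with the same period on every subword of $w$ and on the formal inverse of $w$.

\begin{lemma}\label{marking}
Let $(p,U)$ and $(q,V)$ be markings of a word of length $L$. If $q\leq p$ and $L\geq5p$, then $(p,U)=(q,V)$.
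\end{lemma}

\begin{proof}
First assume that $q$ does not divide $p$. Then $0<q<p$, so two consecutive positions of $V$ cannot both lie in $U$. Hence among the first four positions of $V$ there are two, say $v\neq v'$, outside $U$. Since $v,v'\leq4p$, the positions $v+p$ and $v'+p$ exist, and property (b) of the first marking gives
$$w_v=w_{v+p},\qquad w_{v'}=w_{v'+p}.$$
The positions $v+p$ and $v'+p$ are congruent modulo $q$ and do not lie in $V$. By property (b) of the second marking they carry the same letter. Thus $w_v=w_{v'}$, contradicting (a).

Now assume that $q$ divides $p$ and $(p,U)\neq(q,V)$. Then one of the first two positions of $V$, say $v$, is not in $U$. It follows that $w_v=w_{v+p}$. Both positions lie in $V$, which again contradicts (a).
\end{proof}

\subsection{Pairing words over free products}
Let $m=165$ and let $F$ be the free group with basis $t_1,\ldots,t_m,s_1,\ldots,s_m$. We define
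$$A(x)=t_1x\,t_2x\cdots t_mx,\qquad B(y)=s_1y\,s_2y\cdots s_my,\qquad P(x,y)=A(x)B(y).$$

\begin{prop}\label{freeproduct}
Let $H$ be an arbitrary group and $K=H\ast F$. Then $P:K\times K\to K$ is injective.
\end{prop}

\begin{proof}
We view $K$ as the fundamental group of a graph of groups with one vertex, vertex group $H$, and $2m$ loops with trivial edge groups. Let $T$ be the Bass--Serre tree. Its vertices are the cosets $gH$. For every $g\in K$ and every basis element $e$ of $F$ there is one edge $(g,e)$ from $gH$ to $geH$, and different pairs give different edges. We label this edge by $e$ and its reverse by $e^{-1}$. The action of $K$ preserves labels. Put $p(x)=d_T(H,xH)+1$.

Let $g,x\in K$ and set $g_i=g\,t_1x\cdots t_{i-1}x$. The \textit{strand} of $A(x)$ at $g$ is the path which for $i=1,\ldots,m$ runs through the edge $(g_i,t_i)$ and then through the geodesic from $g_it_iH$ to $g_it_ixH=g_{i+1}H$. We call the $(g_i,t_i)$ its \textit{marker edges}. Strands of $B(y)$ are defined in the same way. The strand of $A(x)$ has $m\,p(x)$ edges. Its word of labels has a marking of period $p(x)$, whose distinguished positions are those of the marker edges.

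A strand backtracks at most twice. Indeed, if $p(x)=1$, then all labels are basis elements and there is no backtracking. Otherwise backtracking can only occur next to a marker edge. If it occurs directly after $(g_i,t_i)$, then the first label of the geodesic $[H,xH]$ is $t_i^{-1}$. If it occurs directly before, then the last label of this geodesic is $t_i^{-1}$. Each of the two happens for at most one $i$. Hence every strand is a concatenation of at most three geodesics, which we call \textit{runs}.

Now suppose that $A(x)B(y)=A(x')B(y')$. We obtain a closed path in $T$ by concatenating
\begin{enumerate}[(1)]
\item the strand of $A(x)$ at $1$,
\item the strand of $B(y)$ at $A(x)$,
\item the reverse of the strand of $B(y')$ at $A(x')$,
\item the reverse of the strand of $A(x')$ at $1$.
\end{enumerate}
It consists of at most $12$ runs. Let $p$ be the largest of the four periods. A strand with this period contains a run $\rho$ with at least $mp/3=55p$ edges. A closed path in a tree crosses every edge equally often in both directions, and a geodesic crosses no edge twice. So every edge of $\rho$ is crossed in the opposite direction by one of the other runs, of which there are at most $11$. Two geodesics meet in a segment. Hence there is a run $\rho'$ which traverses a subsegment $J$ of $\rho$ with at least $5p$ edges in the opposite direction.

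The word of labels of $J$ inherits one marking from $\rho$ and one from $\rho'$, and both periods are at most $p$. By Lemma \ref{marking} the markings coincide. Therefore the two strands have the same marker edges in $J$, and there are at least five of them.

Along the closed path, the marker edges of the strands (1)--(4) are crossed with labels $t_i$, $s_i$, $s_i^{-1}$ and $t_i^{-1}$ respectively. Since $\rho$ and $\rho'$ cross $J$ in opposite directions, they belong either to the strands (1) and (4) or to the strands (2) and (3). In the first case there is an $i$ such that, in the obvious notation,
$$(g_i,t_i)=(g_i',t_i)\quad\text{and}\quad(g_{i+1},t_{i+1})=(g_{i+1}',t_{i+1}).$$
As $g_{i+1}=g_it_ix$ and $g'_{i+1}=g'_it_ix'$, this yields $x=x'$. In the second case we get $y=y'$ in the same way.

If $x=x'$, then $B(y)=B(y')$, and the strands (2) and (3) form a closed path by themselves. The argument above, applied to this path with $p=\max\{p(y),p(y')\}$, shows that $y=y'$. The case $y=y'$ is symmetric.
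\end{proof}

\subsection{Pairing words over acylindrically hyperbolic groups}
Let $a=(a_1,\ldots,a_{2m})$ be a tuple of variables and let $P_a(x,y)$ be the word $P$ with $a$ in place of the basis of $F$.

\begin{definition}
A tuple $a$ in a group $G$ is \textnormal{admissible} if it satisfies the universal formula
$$\Adm(a):\quad a_1\neq1\ \wedge\ \forall x,y,x',y'\ \big(P_a(x,y)=P_a(x',y')\to x=x'\wedge y=y'\big).$$
\end{definition}

The next statement includes Theorem C.

\begin{satz}\label{pairing}
Let $G$ be an acylindrically hyperbolic group. If $E(G)=1$, then $G$ contains an admissible tuple. If $E(G)\neq1$, then no word with coefficients in $G$ defines an injective map $G\times G\to G$.
\end{satz}

\begin{proof}
By Proposition \ref{freeproduct} the $\exists\forall$-sentence $\exists a\,\Adm(a)$ is true in $G\ast F$. If $E(G)=1$, it is true in $G$ by Theorem \ref{transfer}.

Since $E(G)$ is normal, any word $W$ maps $E(G)\times E(G)$ into the coset $W(1,1)E(G)$. If $E(G)\neq1$, this map cannot be injective.
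\end{proof}

\begin{bem}
From now on we use only the existence of an admissible tuple. Our lower bounds therefore hold for every non-trivial group $G$ which has the same $\forall\exists$-theory as $G\ast F$, and indeed for every model of the single sentence $\exists a\,\Adm(a)$.
\end{bem}

\section{Registers}\label{s:reg}
Throughout this chapter $G$ is a group and $a$ is an admissible tuple in $G$. We write
$$\pair{x}{y}=P_a(x,y)\qquad\text{and}\qquad\alpha=a_1\neq1.$$
All formulas have $a$ as additional free variables, which we suppress. They do not depend on $G$ or on the value of $a$.

Any finite alphabet can be represented by terms with pairwise distinct values, namely by terms $\pair{b_1}{\pair{b_2}{\ldots\pair{b_r}{1}\ldots}}$ with $b_i\in\{1,\alpha\}$ and $r$ fixed. We identify the letters of such an alphabet with these values.

\subsection{The construction}
\begin{definition}\label{register}
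A \textnormal{register of size $N$} consists of a binary relation $\preceq$ and a ternary relation $V$ on $G$ with the following properties.
\begin{enumerate}[(1)]
\item $\preceq$ is a total preorder on a subset $D\subset G$, and the associated linearly ordered set $I$ of equivalence classes has $N$ elements. We call the elements of $D$ \textnormal{indices}.
\item $V(z,i,w)$ implies $i\in D$. For given $z$ and $i$ there is at most one such $w$, and its existence and value depend only on $z$ and the class of $i$. We denote it by $z[i]$.
\item For every function $f:I\to G$ there exists $z\in G$ with $z[i]=f(i)$ for all $i$.
\end{enumerate}
We call $z$ an \textnormal{array} if $z[i]$ is defined for every index $i$.
\end{definition}

The set $D=\{i\mid i\preceq i\}$, the least and the greatest index $\min$ and $\max$, the successor relation on indices and the set of arrays are defined from $\preceq$ and $V$ by fixed formulas. By (3), a quantifier over arrays has the effect of a quantifier over $G^N$.

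\begin{lemma}\label{step}
There exist fixed formulas in the language of groups, enlarged by $\preceq$ and $V$, which define from every register of size $N$ a register $(\preceq^+,V^+)$ of size $2^N$.
\end{lemma}

\begin{proof}
Let $D^+$ be the set of arrays all of whose entries lie in $\{1,\alpha\}$. For $s,s'\in D^+$ put $s\preceq^+s'$ if either $s$ and $s'$ have the same entries, or $s[i]=1$ at the least index $i$ where they differ. By (3) the classes of this preorder correspond to the $2^N$ words of length $N$ over $\{1,\alpha\}$.

If $x=\pair{y}{y'}$, call $y$ the \textit{$1$-child} and $y'$ the \textit{$\alpha$-child} of $x$. As $a$ is admissible, an element has at most one child of each kind. We define $V^+(z,s,w)$ to hold if $s\in D^+$ and there is an array $v$ such that
\begin{itemize}
\item $v[\min]$ is the $s[\min]$-child of $z$,
\item $v[j]$ is the $s[j]$-child of $v[i]$ whenever $j$ is the successor of $i$,
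\item $v[\max]=w$.
\end{itemize}
The entries of $v$ are determined by $z$ and the entries of $s$. This proves property (2).

For (3) let $f:\{1,\alpha\}^N\to G$ be given. Define elements $g_\sigma$ for all words $\sigma$ of length at most $N$ by downward induction: $g_\sigma=f(\sigma)$ if $\sigma$ has length $N$, and $g_\sigma=\pair{g_{\sigma1}}{g_{\sigma\alpha}}$ otherwise. Let $z=g_\emptyset$. If $s\in D^+$ represents the word $\sigma$, there is an array $v$ whose entries are the $g_\tau$, where $\tau$ runs through the non-empty prefixes of $\sigma$. It witnesses $V^+(z,s,f(\sigma))$.
\end{proof}

\subsection{The length of the formulas}
The formulas of Lemma \ref{step} mention the old register several times, so plain substitution would make the length grow exponentially. We avoid this by a standard device (see \cite{fr}).

\begin{prop}\label{short}
For every $n\geq0$ there are formulas of length $O(n+1)$ which define a register of size $\tow(n)$, for every group $G$ and every admissible tuple $a$. They can be written down in time polynomial in $n$, and the number of distinct variables in them is bounded independently of $n$.
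\end{prop}

\begin{proof}
A register of size $1$ is given by $D=\{1\}$ and $z[1]=z$. Iterating Lemma \ref{step} gives registers $(\preceq_n,V_n)$ of size $\tow(n)$. For $u=(u_0,u_1,u_2,u_3)$ we combine the two relations into
$$R_n(u):\quad(u_0=1\wedge u_1\preceq_nu_2)\ \vee\ (u_0\neq1\wedge V_n(u_1,u_2,u_3)).$$
Both can be recovered from $R_n$, by taking $u_0=1$ or $u_0=\alpha$. We construct formulas $T_n(u,e)$ which say that $R_n(u)$ holds if and only if $e=1$. Then $R_n(u)$ is expressed by $\exists e\,(e=1\wedge T_n(u,e))$.

For $T_0$ we take any formula with this meaning. By Lemma \ref{step} the statement ``$R_{n+1}(u')$ holds if and only if $e'=1$'' is given by a formula in the predicate $R_n$ which does not depend on $n$. Write it in prenex form as
$$Q_1v_1\ldots Q_dv_d\ \ \beta\big(R_n(\tau_1),\ldots,R_n(\tau_r)\big),$$
where $\beta$ is quantifier free, the $\tau_l$ are quadruples of terms, and the variables $u,e$ do not occur. Since $G$ has at least two elements, truth values can be represented by the equations $e_l=1$. Hence this formula is equivalent to
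\begin{align*}
Q_1v_1\ldots Q_dv_d\ \exists e_1,\ldots,e_r\ \Big[&\beta(e_1=1,\ldots,e_r=1)\\
&\wedge\ \forall u,e\ \Big(\bigvee_{l=1}^r(u=\tau_l\wedge e=e_l)\to T_n(u,e)\Big)\Big].
\end{align*}
Call this formula $T'(u',e')$ and put
$$T_{n+1}(u,e):\quad\exists u',e'\ \big(u'=u\wedge e'=e\wedge T'(u',e')\big).$$
The formula $T_n$ occurs exactly once in $T_{n+1}$, and with its own free variables $u,e,a$, so nothing has to be renamed. The rest of $T_{n+1}$ does not depend on $n$. The claim follows.
\end{proof}

Consequently every fixed formula in the language of groups enlarged by $\preceq$ and $V$ turns into a group formula of length $O(n+1)$ when it is applied to the register of size $\tow(n)$. We use this without further comment.

\section{The decision problem}\label{s:dec}
We first describe computations by formulas.

\begin{lemma}\label{machine}
Let $M$ be a deterministic one-tape Turing machine and $c_1\geq0$ a constant such that $M$ halts within $\tow(3n+c_1)$ steps on all inputs of length $n\geq1$. From an input $w$ of length $n$ one can compute in polynomial time a formula $\theta_w(a)$ of length $O(n)$, with a bounded number of distinct variables, such that for every group $G$ and every admissible tuple $a$
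$$G\models\theta_w(a)\quad\Longleftrightarrow\quad M\text{ accepts }w.$$
\end{lemma}

\begin{proof}
We may assume that the tape is one-way infinite and that halting configurations repeat forever. Choose a constant $c_2$ such that
$$N:=\tow(3n+c_2)\geq\tow(3n+c_1)+n+2$$
for all $n\geq 1$, and use the register of size $N$.

A configuration is a word of length $N$ whose letters are tape symbols or pairs of a state and a tape symbol. We represent it by an array. The first $N$ configurations of the computation are represented by an array whose entries are arrays. Each letter of a configuration is determined by the at most three neighboring letters of the preceding one. So a fixed formula in $\preceq$ and $V$ says that an array of arrays obeys the transition rule of $M$ and that its last entry contains the accepting state. It remains to prescribe the first entry.

The initial configuration has the form $b_1\cdots b_n\flat\cdots\flat$, where $\flat$ is the blank symbol and $b_j\neq\flat$. Put $q_n=\pair{\flat}{1}$ and $q_{j-1}=\pair{b_j}{q_j}$. The element $q_0$ is defined by the formula $\lambda_0$ of length $O(n)$, where $\lambda_n(q)$ is the equation $q=\pair{\flat}{1}$ and
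$$\lambda_{j-1}(q):\quad\exists q'\,\big(q=\pair{b_j}{q'}\wedge\exists q\,(q=q'\wedge\lambda_j(q))\big).$$
An array $r$ represents the initial configuration if and only if there is an array $v$ with $v[\min]=q_0$ such that, for every index $i$,
\begin{itemize}
\item $r[i]$ is the $1$-child of $v[i]$, and
\item if $i$ has a successor $j$, then $v[j]$ is the $\alpha$-child of $v[i]$ in case $r[i]\neq\flat$, and $v[j]=v[i]$ in case $r[i]=\flat$.
\end{itemize}
This is a fixed formula in $\preceq$, $V$ and $q_0$. Let $\theta_w$ assert the existence of an array of arrays satisfying all of these conditions.
\end{proof}

\begin{proof}[Proof of Theorem B]
By the time hierarchy theorem \cite{hs} there is a machine $M$ as in Lemma \ref{machine} whose language $\mathcal L$ cannot be decided in time $O(\tow(n))$. For an input $w$ consider the sentence
$$\sigma_w:\quad\exists a\,\big(\Adm(a)\wedge\theta_w(a)\big).$$
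If $\sigma_w$ is true in some group, then $w\in\mathcal L$. If $w\in\mathcal L$, then $\sigma_w$ is true in every group with an admissible tuple. By Theorems \ref{radical} and \ref{pairing} the group $G/E(G)$ has such a tuple.

Let $d=|E(G)|$. Let $\sigma_w'$ be the sentence which says that there are elements $h_1,\ldots,h_d$ forming a normal subgroup such that the quotient satisfies $\sigma_w$. The last part is expressed by replacing every equation $r=s$ in $\sigma_w$ by $\bigvee_l r=sh_l$. By the preceding paragraph
$$G\models\sigma_w'\quad\Longleftrightarrow\quad w\in\mathcal L.$$
The sentence $\sigma_w'$ is coefficient free, is computable from $w$ in polynomial time, and has length at most $C|w|$ for a constant $C$ depending on $d$.

Put $c=1/C$. Suppose that some algorithm decides $\Th(G)$ and, for all large $\ell$, takes at most $\tow(c\ell)$ steps on the sentences of length at most $\ell$ in the variables used above. Applying it to $\sigma_w'$ decides $\mathcal L$ in time $O(\tow(n))$, a contradiction.
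\end{proof}

\begin{bem}
The proof shows more. Let $\mathcal T$ be any set of sentences which contains the consequences of the group axioms together with $\exists a\,\Adm(a)$, and which is true in some group with an admissible tuple. Then $\sigma_w\in\mathcal T$ if and only if $w\in\mathcal L$, so the same lower bound holds for $\mathcal T$.
\end{bem}

\section{Quantifier elimination}\label{s:qe}
Fix $k\geq1$, a group $G$ and an admissible tuple $a$. We show that the truth of all $\Sigma_k$-formulas up to a given length, with arbitrary coefficients, is expressed by one much shorter formula.

\subsection{Programs}
Let $I$ be a linearly ordered set with $N$ elements.

\begin{definition}\label{program}
A \textnormal{program} over $I$ assigns to every $i\in I$ one instruction. Given $x\in G$ and functions $y_1,\ldots,y_k:I\to G$, the instructions determine inductively a value $v(i)\in G$ for every $i$. The possible instructions and their values are:
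\begin{enumerate}[(1)]
\item $(\mathrm{var}_b)$, where $1\leq b\leq k$, with $v(i)=y_b(i)$;
\item $(\mathrm{free})$, with $v(i)=x$;
\item $(\mathrm{const},g)$, where $g\in G$, with $v(i)=g$;
\item $(\mathrm{quot},j,j')$, where $j,j'<i$, with $v(i)=v(j)v(j')^{-1}$;
\item $(\mathrm{nand},j,j')$, where $j,j'<i$, with $v(i)=\alpha$ if $v(j)=v(j')=1$, and $v(i)=1$ otherwise.
\end{enumerate}
The program \textnormal{accepts} $x$ if $\ \exists y_1\,\forall y_2\,\exists y_3\cdots\ v(\max I)=1$, with $k$ alternating quantifiers over functions $I\to G$.
\end{definition}

\begin{lemma}\label{compile}
There is a constant $C_0$ with the following property. If $\psi(x)$ is a $\Sigma_k$-formula of length $\ell$ with coefficients in $G$ and $N\geq C_0\ell$, then some program over $I$ accepts exactly the elements of $G$ which satisfy $\psi$.
\end{lemma}

\begin{proof}
We may assume that no variable is quantified twice. Use one instruction $(\mathrm{var}_b)$ for each variable of the $b$-th quantifier block, one instruction $(\mathrm{free})$, and one instruction of type (3) for the identity and for each coefficient. Inverses and products are obtained from at most two instructions of type (4). So we can compute $rs^{-1}$ for every equation $r=s$ occurring in $\psi$.

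Read the value $1$ as true and every other value as false. Then instruction (5) computes the negated conjunction of its arguments, and each connective is obtained from at most three such instructions. In this way $O(\ell)$ instructions compute the truth value of the quantifier free part of $\psi$. We place them at the end of $I$, with this truth value at $\max I$, and fill the remaining positions with $(\mathrm{const},1)$.

Different variables of the $b$-th block are read from different entries of $y_b$, and the other entries of $y_b$ are not used. Hence the quantifier over $y_b$ has the same effect as the $b$-th block of $\psi$.
\end{proof}

\subsection{A short truth definition}
\begin{prop}\label{truth}
For every $n\geq1$ there is a coefficient-free formula $\Sat_n(z,x,a)$ of length $O(n)$, where the constant depends only on $k$, with the following property. For every group $G$, every admissible tuple $a$ and every $\Sigma_k$-formula $\psi(x)$ of length at most $\tow(n)$ with coefficients in $G$, there exists $z_\psi\in G$ such that
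$$G\models\forall x\ \big(\psi(x)\leftrightarrow\Sat_n(z_\psi,x,a)\big).$$
\end{prop}

\begin{proof}
Choose a constant $c_0$ with $\tow(n+c_0)\geq C_0\tow(n)$ for all $n$, and use the register of size $\tow(n+c_0)$, with ordered set $I$.

We represent an instruction by an element $\pair{\kappa}{\pair{g}{g'}}$. Here $\kappa$ is one of the $k+4$ letters $\mathrm{var}_1,\ldots,\mathrm{var}_k,\mathrm{free},\mathrm{const},\mathrm{quot},\mathrm{nand}$, and $g,g'$ are the arguments of the instruction. An argument in $I$ is represented by any index in its class, and a missing argument by $1$. Since $a$ is admissible, the instruction can be recovered from this element. By Definition \ref{register}(3) every program over $I$ is represented by an array $z$.

Let $\Phi(z,x,y_1,\ldots,y_k,v)$ say that for every index $i$ the entry $z[i]$ represents an instruction, and that $v[i]$ is obtained from $x$, the entries $y_b[i]$ and the earlier entries of $v$ as prescribed in Definition \ref{program}. This is a fixed formula in $\preceq$ and $V$, consisting of $k+4$ cases. Put
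$$\Sat_n(z,x,a):\quad\exists y_1\,\forall y_2\,\exists y_3\cdots\ \exists v\ \big(\Phi(z,x,y_1,\ldots,y_k,v)\wedge v[\max]=1\big),$$
where $y_1,\ldots,y_k$ and $v$ range over arrays. By Proposition \ref{short} its length is $O(n)$.

Suppose that $z$ represents a program. For given $x,y_1,\ldots,y_k$ there is an array $v$ satisfying $\Phi$, and the entries of any such array are the values of the program. Since arrays represent all functions $I\to G$, the formula $\Sat_n(z,x,a)$ holds if and only if the program accepts $x$. Now let $z_\psi$ represent the program given by Lemma \ref{compile}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Define
$$\delta_n(x,a):\quad\neg\Sat_n(x,x,a).$$
This formula is coefficient free and has length $O(n)$. Let $G$ be acylindrically hyperbolic with $E(G)=1$, and suppose that $\delta_n$ is equivalent over $G$ to a $\Sigma_k$-formula of length at most $\tow(n)$. By Theorem \ref{pairing} there is an admissible tuple in $G$. Substituting it for $a$ we get a $\Sigma_k$-formula $\psi(x)$ with coefficients, of the same length, such that
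$$G\models\forall x\ \big(\psi(x)\leftrightarrow\neg\Sat_n(x,x,a)\big).$$
Let $z_\psi$ be given by Proposition \ref{truth}. Then
$$G\models\psi(z_\psi)\quad\Longleftrightarrow\quad G\models\Sat_n(z_\psi,z_\psi,a)\quad\Longleftrightarrow\quad G\models\neg\psi(z_\psi),$$
which is absurd.
\end{proof}

Theorem A with $k=3$ and Remark \ref{prenex} give the following.

\begin{korollar}\label{selaqe}
Let $\Gamma$ be a non-elementary hyperbolic group without non-trivial finite normal subgroups, for example a non-abelian free group. There are formulas of length $O(n)$ which are not equivalent over $\Gamma$ to any boolean combination of $\forall\exists$-formulas of length at most $\tow(n)$.
\end{korollar}

\section{Further consequences}\label{s:cons}
\subsection{Eliminating one quantifier}
Quantifier elimination is proved by repeating a single step, in which an $\exists\forall\exists$-formula is turned into a boolean combination of $\forall\exists$-formulas. Already this step is expensive.

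\begin{korollar}
Let $G$ be acylindrically hyperbolic with $E(G)=1$. There is no $d$ such that every $\Sigma_3$-formula of length $\ell\geq4$ is equivalent over $G$ to a boolean combination of $\forall\exists$-formulas of length at most $2^{(\log_2\ell)^d}$.
\end{korollar}

\begin{proof}
Suppose that $d$ exists. Take the formula $\delta_n$ for $k=3$ and put it into prenex form. It then has length $O(n)$, and so has $O(n)$ quantifiers. We eliminate them from the inside.

If $\chi$ is a boolean combination of $\forall\exists$-formulas of length at most $\ell$, then $\exists y\,\chi$ and $\exists y\,\neg\chi$ are equivalent to $\Sigma_3$-formulas of length $O(\ell)$ by Remark \ref{prenex}. Hence one elimination replaces a length bound $\ell\geq4$ by $2^{(\log_2\ell)^{d'}}$, for a constant $d'$. This multiplies $\log_2\log_2\ell$ by $d'$.

After $O(n)$ eliminations we obtain a $\Sigma_3$-formula which is equivalent to $\delta_n$ and whose length is at most triply exponential in $O(n)$. For large $n$ this contradicts Theorem A.
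\end{proof}

\subsection{The constants in the stability theorem}
A \textit{ladder} of length $N$ for a formula $\varphi(x,y)$ consists of tuples $b_1,\ldots,b_N$ and $c_1,\ldots,c_N$ such that $\varphi(b_i,c_j)$ holds if and only if $i\leq j$. Sela's theorem that torsion-free hyperbolic groups are stable \cite{sela8} says that for each formula the length of ladders is bounded. No elementary function of the length of the formula is such a bound.

\begin{korollar}
Let $G$ be acylindrically hyperbolic with $E(G)=1$. For every $n\geq1$ there is a formula of length $O(n)$ with a ladder of length $\tow(n)$. There is also a formula of length $O(n)$, with coefficients, which defines a subset of $G$ with exactly $\tow(n)$ elements.
\end{korollar}

\begin{proof}
Fix an admissible tuple. For the first claim take the formula $\preceq_n$. For the second let $g\in G$ have infinite order. Consider the arrays $v$ with $v[\min]=g$ and $v[j]=v[i]g$ whenever $j$ is the successor of $i$. The set of their entries is $\{g,g^2,\ldots,g^{\tow(n)}\}$.
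\end{proof}

\subsection{Groups with long relations}
A sentence holds almost surely in a random group at density less than $1/2$ if and only if it holds in a non-abelian free group \cite{kms}. For groups on two generators the following shows that this limit is approached extremely slowly.

\begin{korollar}
For every $n\geq1$ there is a sentence of length $O(n)$ which is true in all non-abelian free groups of finite rank, and false in every group containing two non-commuting elements that satisfy a non-trivial reduced relation of length at most $\tow(n)$.
\end{korollar}

\begin{proof}
Use the register of size $\tow(n)$ and an alphabet with four letters $X^{\pm1},Y^{\pm1}$. Let $\rho(x,y,a)$ say that there are arrays $r$ and $v$ such that
\begin{itemize}
\item the entries of $r$ form a reduced word over this alphabet,
\item $v[\min]$ is the value of the letter $r[\min]$ under $X\mapsto x$, $Y\mapsto y$,
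\item $v[j]$ is the product of $v[i]$ and the value of $r[j]$ whenever $j$ is the successor of $i$,
\item some entry of $v$ equals $1$.
\end{itemize}
Every reduced word of length at most $\tow(n)$ is a prefix of a reduced word of length $\tow(n)$. So for admissible $a$ the formula $\rho$ holds if and only if $x$ and $y$ satisfy a non-trivial reduced relation of length at most $\tow(n)$. Consider the sentence
$$\exists a\ \Big(\Adm(a)\wedge\forall x,y\ \big(xy\neq yx\to\neg\rho(x,y,a)\big)\Big).$$
A non-abelian free group of finite rank has an admissible tuple by Theorem \ref{pairing}, and any two non-commuting elements in it are a basis of the subgroup they generate. Hence the sentence is true there. In a group as in the statement, the second condition fails for every admissible tuple, so the sentence is false.
\end{proof}

\end{document}
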